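\documentclass[a4paper,10pt]{scrartcl}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\swapnumbers
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{setup}[subsection]{}
\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\SG}{S_{\cG}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\CfS}{C^\infty_{\mathrm{fS}}}
\DeclareMathOperator{\Bis}{Bis}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{An elementary proof of the correspondence between representations of a Lie groupoid and of its bisection group}
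\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Amiri and Schmeding showed that a representation of a Lie groupoid induces a joint smooth, semi-linear and local representation of its bisection group, and that the construction can be reversed if there are enough bisections. We prove both statements by finite-dimensional calculus. The first follows from the chain rule, and the second from one finite-dimensional family of bisections near each arrow. The converse needs only a dense space of smooth vectors. An example shows that semi-linearity must be understood relative to the action of the bisections on the base.
\end{abstract}

\tableofcontents

\section*{Introduction and statement of results}
\addcontentsline{toc}{section}{Introduction and statement of results}

Diffeomorphism groups and gauge groups are among the infinite-dimensional Lie groups which can be realised as the group $\Bis(\cG)$ of bisections of a finite-dimensional Lie groupoid $\cG=(G\toto M)$, cf.\ \cite{SW15,AS19a}. It is therefore useful to compare the representations of $\cG$ with those of $\Bis(\cG)$. Kosmann-Schwarzbach and Mackenzie \cite{KSM02} observed that a representation $\phi$ of $\cG$ on a vector bundle $E\to M$ lets the bisections act on sections of $E$ by
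\begin{equation}\label{eq:ind}
 \big(\rho_\phi(\sigma)\xi\big)(m)=\phi(\sigma(m))\,\xi\big(\alpha(\sigma(m))\big),
\end{equation}
where $\alpha$ is the source map. Bos \cite{Bos11} reversed this construction for a class of topological groupoids. The smooth case is the main theorem of Amiri and Schmeding \cite[Theorem B]{AS19a}, and the purpose of this note is to give a simpler proof of it.

To state the theorem, let $\Gamma_c(E)$ be the space of compactly supported smooth sections with the fine very strong topology. A representation $\rho$ of $\Bis(\cG)$ on $\Gamma_c(E)$ is
\begin{itemize}
\item \emph{joint smooth} if $(\sigma,\xi)\mapsto\rho(\sigma)\xi$ is smooth in the sense of Bastiani;
\item \emph{smooth} if the \emph{smooth vectors}, i.e.\ the $\xi$ for which $\sigma\mapsto\rho(\sigma)\xi$ is smooth, are dense;
\item \emph{semi-linear} if $\rho(\sigma)(f\xi)=(f\circ\alpha\circ\sigma)\,\rho(\sigma)\xi$ for all $\sigma$, $\xi$ and $f\in C^\infty(M)$;
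\item \emph{local} if $\sigma(m)=1_m$ implies $(\rho(\sigma)\xi)(m)=\xi(m)$ for all $\xi$.
\end{itemize}
The groupoid has \emph{enough bisections} if each arrow is a value of some bisection.\medskip

\textbf{Theorem A} \emph{Let $\cG=(G\toto M)$ be a Lie groupoid and $E\to M$ a vector bundle.}
\begin{itemize}
\item[(a)] \emph{For every representation $\phi$ of $\cG$ on $E$, formula \eqref{eq:ind} defines a joint smooth, semi-linear and local representation of $\Bis(\cG)$ on $\Gamma_c(E)$. The assignment $\phi\mapsto\rho_\phi$ extends to a faithful functor $\Rep(\cG)\to\Rep(\Bis(\cG))$.}
\item[(b)] \emph{If $\cG$ has enough bisections, then every smooth (in particular, every joint smooth) semi-linear and local representation of $\Bis(\cG)$ on $\Gamma_c(E)$ equals $\rho_\phi$ for a unique representation $\phi$ of $\cG$ on $E$.}
\end{itemize}

One point in the statement needs care. The definition of semi-linearity in \cite{AS19a} allows an unspecified diffeomorphism $\mu_\sigma$ in place of $\alpha\circ\sigma$. The two are identified at the start of the proof of the converse \cite[Proposition 3.9]{AS19a}, and without this identification the converse is false (Example \ref{ex:triv}). Every $\rho_\phi$ is semi-linear in the sense above, so our formulation excludes no representation for which the conclusion holds.

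The proof in \cite{AS19a}, which is the only one we know of, derives (a) from Michor's theorem on the smoothness of composition in manifolds of mappings \cite[Theorem 11.4]{Mic80}. For (b) it first identifies semi-linear automorphisms, bundle automorphisms and bisections of the frame groupoid with each other. It then shows that the evaluation maps on $\Bis(\cG)\times M$ and $\Gamma_c(E)\times M$ are submersions, using Gl\"ockner's theory \cite{Glo16}, and combines their local sections with an exponential law.

Our proof of (b) starts from the observation that locality gives a factorisation
\[
 \rho(\sigma)\xi=\widehat\xi\circ\sigma\qquad\text{with a map }\widehat\xi\colon G\to E .
\]
A finite-dimensional linear slice of a chart of $\Bis(\cG)$ provides coordinates on $G$, and in these coordinates $\widehat\xi$ is the orbit map of $\xi$. Letting $\xi$ run through a local frame gives the matrix of $\phi$. For (a) we treat all derivatives of the action at once. The jet of each of them at a point depends continuously on the jets of its arguments at just two points.

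From the theory of manifolds of mappings, Theorem A thus needs only the charts of $\Bis(\cG)$, which give the statement its meaning. We use no result of \cite{AS19a}, not even the smoothness of the group operations. In particular we avoid the Stacey--Roberts Lemma (see \cite{AS19b} and the erratum \cite{Sch25}).

Several ingredients are not new. Recovering $\phi(g)$ from a bisection through $g$, with locality ensuring independence of the choice, is the method of \cite{Bos11,AS19a}. The cut-off argument in (b) is the usual proof that $C^\infty(M)$-linear maps are tensors. Controlling a composition by jets over locally finite families goes back to Mather \cite{Mat69}, cf.\ \cite{Mic80,HS17}, and a similar localisation underlies Gl\"ockner's almost local maps \cite[Section 4.1]{GN26}.

The same arguments work for the space of all smooth sections, a case left open in \cite[Remark 3.7]{AS19a}; see Remark \ref{rem:all}. Moreover, the group of self-mappings $\SG(\alpha)$ from \cite{AS19b} is itself a bisection group, so \cite[Theorem C]{AS19a} becomes a special case.\medskip

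\textbf{Corollary B} \emph{Every representation of $\cG$ on $E$ gives a joint smooth, semi-linear and local representation of $\SG(\alpha)$ on $\Gamma_c(\alpha^*E)$, and this defines a faithful functor $\Rep(\cG)\to\Rep(\SG(\alpha))$.}\medskip

Section \ref{sect:prelim} sets up the notation and Section \ref{sect:proof} contains the proofs. Appendix \ref{app} supplies an elementary lemma on families of sections and recalls where the charts come from.

\section{Bisections and spaces of sections}\label{sect:prelim}

This section collects the definitions. The conventions are those of \cite{AS19a}.

\begin{setup}[Conventions]
Finite-dimensional manifolds are Hausdorff and paracompact, and vector bundles have finite rank. The Lie groupoid $\cG$ has source $\alpha$ and target $\beta$, and $gh$ is defined when $\alpha(g)=\beta(h)$. A \emph{bisection} is a smooth section $\sigma$ of $\beta$ with $\alpha\circ\sigma\in\Diff(M)$. Bisections form a group with unit $m\mapsto1_m$ and product
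\begin{equation}\label{eq:prod}
 (\sigma\star\tau)(m)=\sigma(m)\,\tau\big(\alpha(\sigma(m))\big).
\end{equation}
\end{setup}

\begin{defn}
A \emph{representation of $\cG$} on $E$ consists of linear maps $\phi(g)\colon E_{\alpha(g)}\to E_{\beta(g)}$ which depend smoothly on $g\in G$ and satisfy $\phi(1_m)=\id$ and $\phi(gh)=\phi(g)\phi(h)$. These maps are then invertible, so this is the same as a base preserving Lie groupoid morphism into the frame groupoid of $E$. The morphisms of $\Rep(\cG)$ are the equivariant vector bundle maps over $\id_M$.

A \emph{representation of a group} is a homomorphism into the group of topological linear automorphisms of a locally convex space. Here the morphisms are the continuous equivariant linear maps.
\end{defn}

\begin{setup}[The topology on sections]\label{setup:top}
For a vector bundle $W\to M$, choose continuous fibre norms on its jet bundles. For a smooth section $z$, a compact set $K\subseteq M$ and $r\in\N_0$ put $\|z\|_{K,r}=\sup_{m\in K}|j^r_mz|$. The \emph{fine very strong topology} on $\Gamma_c(W)$ has the basic zero-neighbourhoods
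\begin{equation}\label{eq:nbhd}
 \{z\in\Gamma_c(W)\mid \|z\|_{K_i,r_i}<\varepsilon_i\text{ for all }i\},
\end{equation}
where $(K_i)$ is a locally finite family of compact sets, $r_i\in\N_0$ and $\varepsilon_i>0$, cf.\ \cite{HS17}.
\end{setup}

\begin{setup}[The charts of the bisection group]\label{setup:chart}
As a submanifold of the manifold of mappings $\CfS(M,G)$, the group $\Bis(\cG)$ has the following standard chart at a bisection $\sigma_0$ (see \ref{app:chart}). Let $V=\sigma_0^*\ker T\beta$. An open neighbourhood $\Omega$ of the zero section of $V$ is identified with an open subset of $G$, in such a way that the bundle projection becomes $\beta$ and the zero section becomes $\sigma_0$. The set
\[
 U=\{s\in\Gamma_c(V)\mid s(M)\subseteq\Omega,\ \alpha\circ s\in\Diff(M)\}
\]
is then open both in $\Gamma_c(V)$ and in $\Bis(\cG)$, and its identity map is the chart.
\end{setup}

\section{The correspondence of representations}\label{sect:proof}

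We prove the two directions of Theorem A in turn and then deal with morphisms.

\subsection*{From the groupoid to the bisection group}
\addcontentsline{toc}{subsection}{From the groupoid to the bisection group}

\begin{prop}\label{prop:forward}
If $\phi$ is a representation of $\cG$ on $E$, then $\rho_\phi$ is a joint smooth, semi-linear and local representation of $\Bis(\cG)$ on $\Gamma_c(E)$.
\end{prop}

\begin{proof}
By \eqref{eq:ind}, the section $\rho_\phi(\sigma)\xi$ is smooth, depends linearly on $\xi$, and has the compact support $(\alpha\circ\sigma)^{-1}(\supp\xi)$. Semi-linearity and locality can be read off from \eqref{eq:ind}, and the unit bisection acts trivially. With $g=\sigma(m)$ and $h=\tau(\alpha(g))$, both $\rho_\phi(\sigma\star\tau)\xi$ and $\rho_\phi(\sigma)\rho_\phi(\tau)\xi$ take the value $\phi(g)\phi(h)\xi(\alpha(h))$ at $m$.

It remains to show that, for each chart $U$ as in \ref{setup:chart}, the map
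\[
 F\colon U\times\Gamma_c(E)\to\Gamma_c(E),\qquad F(s,\xi)=\rho_\phi(s)\xi
\]
is smooth. This includes the continuity of the operators $\rho_\phi(s)$. Fix $k\in\N_0$. We combine a point $(s,\xi)\in U\times\Gamma_c(E)$ and $k$ directions $(s_j,\xi_j)$ into one section
\[
 z=(s,\xi,s_1,\xi_1,\dots,s_k,\xi_k)\in\Gamma_c\big((V\oplus E)^{\oplus(k+1)}\big),
\]
and write $a_z=\alpha\circ s\in\Diff(M)$.

\paragraph{Step 1:} \emph{The derivative $d^kF(z)$ exists and is computed pointwise.}
For $t\in\R^k$ near $0$ put $s^t=s+\sum_jt_js_j\in U$ and $\xi^t=\xi+\sum_jt_j\xi_j$. Then $F(s^t,\xi^t)(m)$ is smooth in $(t,m)$. It vanishes for $m$ outside the compact set $\supp z\cup a_z^{-1}(\supp z)$, because there $s^t(m)=s(m)$ and $\xi^t(a_z(m))=0$. By Lemma \ref{lem:fam}(b), the iterated directional derivatives of $F$ exist, and
\begin{equation}\label{eq:der}
 d^kF(z)(m)=\partial_{t_1}\cdots\partial_{t_k}\big|_{t=0}\ \phi(s^t(m))\,\xi^t\big(\alpha(s^t(m))\big).
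\end{equation}

\paragraph{Step 2:} \emph{The jet $j^r_m\big(d^kF(z)\big)$ is a continuous function of the pair $\big(j^{r+k}_mz,\ j^{r+k}_{a_z(m)}z\big)$.}
Choose coordinates and trivialisations around $m$ and $a_z(m)$, and differentiate \eqref{eq:der} at most $r$ times in $m$. By the chain rule, the result is a polynomial in the partial derivatives of $z$ of order at most $r+k$, taken at $m$ and at $a_z(m)$. Its coefficients are built from derivatives of $\phi$ and $\alpha$, so they are smooth functions of $s(m)\in\Omega$.

\paragraph{Step 3:} \emph{The map $d^kF$ is continuous.}
Fix $z$ and a zero-neighbourhood \eqref{eq:nbhd} in $\Gamma_c(E)$. Since $a_z$ is a homeomorphism, the compact sets $K_i\cup a_z(K_i)$ form a locally finite family. Choose compact neighbourhoods $L_i$ of these sets which still form a locally finite family.\footnote{Take a locally finite cover of $M$ by relatively compact open sets, and let $L_i$ be the union of the closures of those members which meet $K_i\cup a_z(K_i)$. A compact set meets only finitely many of the closures, and each closure is used for only finitely many $i$.} It suffices to find, for each $i$ separately, a $\delta_i>0$ such that
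\[
 \|z'-z\|_{L_i,r_i+k}<\delta_i\quad\Longrightarrow\quad\|d^kF(z')-d^kF(z)\|_{K_i,r_i}<\varepsilon_i
\]
for all $z'$ in the domain of $d^kF$. Indeed, the conditions on the left together define a neighbourhood of $z$.

Suppose there is no such $\delta_i$, and drop the index $i$. Then there are $z_n$ with $\|z_n-z\|_{L,r+k}\to0$ and points $m_n\in K$ with
\begin{equation}\label{eq:bad}
 \big|j^r_{m_n}\big(d^kF(z_n)\big)-j^r_{m_n}\big(d^kF(z)\big)\big|\geq\varepsilon .
\end{equation}
After passing to a subsequence, $m_n\to m\in K$, and hence $j^{r+k}_{m_n}z_n\to j^{r+k}_mz$. In particular, $y_n=a_{z_n}(m_n)$ tends to $y=a_z(m)$. Thus $y_n\in L$ for large $n$, and so $j^{r+k}_{y_n}z_n\to j^{r+k}_yz$. By Step 2, both jets in \eqref{eq:bad} converge to $j^r_m(d^kF(z))$, a contradiction.
\end{proof}

\subsection*{From the bisection group to the groupoid}
\addcontentsline{toc}{subsection}{From the bisection group to the groupoid}

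\begin{prop}\label{prop:back}
Let $\cG$ have enough bisections, and let $\rho$ be a smooth, semi-linear and local representation of $\Bis(\cG)$ on $\Gamma_c(E)$. Then $\rho=\rho_\phi$ for a unique representation $\phi$ of $\cG$ on $E$.
\end{prop}

\begin{proof}
We construct the maps $\widehat\xi$ from the introduction and read off $\phi$ from them.

\paragraph{Step 1:} \emph{The value $(\rho(\sigma)\xi)(m)$ depends on $\sigma$ only through $\sigma(m)$.}
If $\sigma(m)=\tau(m)$, then \eqref{eq:prod} gives $(\sigma\star\tau^{-1})(m)=(\tau\star\tau^{-1})(m)=1_m$. By locality, $\rho(\sigma)\xi=\rho(\sigma\star\tau^{-1})\rho(\tau)\xi$ agrees with $\rho(\tau)\xi$ at $m$. Since there are enough bisections,
\[
 \widehat\xi(\sigma(m))=(\rho(\sigma)\xi)(m)
\]
defines a map $\widehat\xi\colon G\to E$ with $\widehat\xi(g)\in E_{\beta(g)}$. It is linear in $\xi$, and semi-linearity says that $\widehat{f\xi}=(f\circ\alpha)\widehat\xi$.

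\paragraph{Step 2:} \emph{If $\xi$ is a smooth vector, then $\widehat\xi$ is smooth.}
Let $g=\sigma_0(m_0)$ and take the chart \ref{setup:chart} at $\sigma_0$. Choose $s_1,\dots,s_d\in\Gamma_c(V)$ which form a frame over an open neighbourhood $N$ of $m_0$. For $t$ in a small open ball $B\subseteq\R^d$ around $0$, the section $s^t=\sum_jt_js_j$ lies in $U$. The map
\[
 B\times N\to\Omega\subseteq G,\qquad(t,m)\mapsto s^t(m)
\]
is the restriction of a trivialisation of $V|_N$, so it is a diffeomorphism onto an open neighbourhood of $g$. In these coordinates, $\widehat\xi$ is the map $(t,m)\mapsto(\rho(s^t)\xi)(m)$. This is smooth by Lemma \ref{lem:fam}(a), because $t\mapsto\rho(s^t)\xi$ is smooth.

\paragraph{Step 3:} \emph{Construction of $\phi$.}
Let $y\in M$. The values at $y$ of the smooth vectors form a dense subspace of $E_y$, hence all of $E_y$. So there are smooth vectors $e_1,\dots,e_n$ which form a frame of $E$ over an open neighbourhood $O$ of $y$. For $g\in\alpha^{-1}(O)$ define a linear map
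\[
 \phi(g)\colon E_{\alpha(g)}\to E_{\beta(g)},\qquad e_j(\alpha(g))\mapsto\widehat{e_j}(g).
\]
It depends smoothly on $g$ by Step 2. Given such a $g$ and any $\xi\in\Gamma_c(E)$, choose $\chi\in C^\infty_c(O)$ with $\chi(\alpha(g))=1$, and write $\chi\xi=\sum_jf_je_j$ with $f_j\in C_c^\infty(O)$. Step 1 yields
\begin{equation}\label{eq:phi}
 \widehat\xi(g)=\widehat{\chi\xi}(g)=\sum_jf_j(\alpha(g))\,\widehat{e_j}(g)=\phi(g)\,\xi(\alpha(g)).
\end{equation}
Every element of $E$ is a value of some $\xi\in\Gamma_c(E)$, so \eqref{eq:phi} determines $\phi(g)$. The local definitions therefore agree and give a smooth $\phi$ on all of $G$. For $g=\sigma(m)$, equation \eqref{eq:phi} states precisely that $\rho$ is given by \eqref{eq:ind}. This also proves uniqueness.

Finally, the unit bisection gives $\phi(1_m)=\id$. Write composable arrows as $g=\sigma(m)$ and $h=\tau(\alpha(g))$. Then $gh=(\sigma\star\tau)(m)$, and for all $\xi$
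\[
 \phi(gh)\,\xi(\alpha(h))=\big(\rho(\sigma)\rho(\tau)\xi\big)(m)=\phi(g)\,(\rho(\tau)\xi)(\alpha(g))=\phi(g)\phi(h)\,\xi(\alpha(h)).
\]
Hence $\phi$ is a representation.
\end{proof}

The next example shows why the diffeomorphism in the definition of semi-linearity has to be prescribed.

\begin{ex}\label{ex:triv}
Let $\cG$ be the pair groupoid of $\R$ and $E$ the trivial line bundle. The translations provide enough bisections. The trivial representation $\rho(\sigma)=\id$ is joint smooth and local, and it satisfies $\rho(\sigma)(f\xi)=(f\circ\mu_\sigma)\rho(\sigma)\xi$ with $\mu_\sigma=\id_\R$. It is not of the form $\rho_\phi$, since under any $\rho_\phi$ a non-trivial translation moves the support of every non-zero $\xi\in\Gamma_c(E)$.
\end{ex}

\begin{rem}\label{rem:all}
Propositions \ref{prop:forward} and \ref{prop:back} also hold for the space $\Gamma(E)$ of all smooth sections with the compact open $C^\infty$-topology, which is defined by the seminorms $\|\cdot\|_{K,r}$. For this space, Lemma \ref{lem:fam} holds with the same proof and without a condition on supports. In the proof of Proposition \ref{prop:forward} one omits the discussion of supports and carries out Step 3 for a single compact set. The proof of Proposition \ref{prop:back} is unchanged.
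\end{rem}

\subsection*{Functoriality and the group of self-mappings}
\addcontentsline{toc}{subsection}{Functoriality and the group of self-mappings}

The following routine verification, which is essentially that of \cite{AS19a}, completes the proof of Theorem A.

\begin{prop}\label{prop:fun}
Sending $\phi$ to $\rho_\phi$ and a morphism $\delta\colon\phi_1\to\phi_2$ to $\delta_*\colon\xi\mapsto\delta\circ\xi$ defines a faithful functor $\Rep(\cG)\to\Rep(\Bis(\cG))$.
\end{prop}

\begin{proof}
The Leibniz rule gives constants $C_{K,r}$ with $\|\delta\circ\xi\|_{K,r}\leq C_{K,r}\|\xi\|_{K,r}$, so the linear map $\delta_*$ is continuous. It is equivariant by \eqref{eq:ind}, because $\delta\circ\phi_1(g)=\phi_2(g)\circ\delta$. Identities and compositions are clearly preserved. Finally, $\delta_*$ determines $\delta$, since compactly supported sections pass through every point of a vector bundle.
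\end{proof}

The group $\SG(\alpha)$ is the submanifold of $\CfS(G,G)$ consisting of all $f$ such that $\beta\circ f=\alpha$ and $R_f\colon x\mapsto xf(x)$ is a diffeomorphism. Its product is $(f\star f')(x)=f(x)f'(xf(x))$. For this group, semi-linearity refers to the diffeomorphism $R_f$, and locality to the points $x$ with $R_f(x)=x$.

\begin{proof}[Proof of Corollary B]
Let $\cH=(G^{(2)}\toto G)$ be the action groupoid for right multiplication (cf.\ \cite[Section 1]{AS19b}). Its arrows are the composable pairs $(x,g)$, with target $x$, source $xg$ and product $(x,g)(xg,h)=(x,gh)$. It is a Lie groupoid, as its structure maps are smooth and its target map is a pullback of the submersion $\beta$.

Comparing definitions shows that $f\mapsto(\id_G,f)$ is a group isomorphism $\SG(\alpha)\to\Bis(\cH)$ which matches the notions of semi-linearity and locality. It is a diffeomorphism, since $\CfS(G,G^{(2)})$ is a submanifold of $\CfS(G,G\times G)\cong\CfS(G,G)^2$ by \cite[Propositions 10.5 and 10.8]{Mic80}.

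A representation $\phi$ of $\cG$ on $E$ pulls back to the representation $(x,g)\mapsto\phi(g)$ of $\cH$ on $\alpha^*E$. As $\alpha$ is surjective, pullback is a faithful functor. Now apply Theorem A(a) to $\cH$. The resulting action sends $(f,\xi)$ to $x\mapsto\phi(f(x))\,\xi(xf(x))$, which is the representation considered in \cite{AS19a}.
\end{proof}

\appendix
\section{Calculus on spaces of sections}\label{app}

\begin{defn}
A map $F$ from an open subset of a locally convex space to a locally convex space is \emph{smooth} (in the sense of Bastiani) if, for all $k\in\N_0$, the iterated directional derivative $d^kF(x,v_1,\dots,v_k)=(D_{v_k}\cdots D_{v_1}F)(x)$ exists and is continuous in $(x,v_1,\dots,v_k)$. On manifolds, smoothness is tested in charts.
\end{defn}

The next lemma is well known. We include the proof to keep the note self-contained.

\begin{lem}\label{lem:fam}
Let $B\subseteq\R^d$ be open, let $c\colon B\to\Gamma_c(E)$ be a map, and put $c^\wedge(t,m)=c(t)(m)$.
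\begin{itemize}
\item[(a)] If $c$ is smooth, then $c^\wedge$ is smooth.
\item[(b)] If $c^\wedge$ is smooth and all $c(t)$ are supported in one compact set $C$, then all iterated partial derivatives of $c$ exist and are computed pointwise.
\end{itemize}
\end{lem}

\begin{proof}
(a) Work in local coordinates and a trivialisation. For each multi-index $b$, the map $(\xi,m)\mapsto\partial^b_m\xi(m)$ is linear in $\xi$. It is jointly continuous, as convergence in $\Gamma_c(E)$ implies locally uniform convergence of derivatives. Hence the functions $(t,m)\mapsto\partial_m^b\big(\partial_t^ac(t)\big)(m)$ are continuous, and their first partial derivatives exist and are again functions of this form.

(b) The set $C$ meets only finitely many $K_i$ in \eqref{eq:nbhd}. For sections supported in $C$, convergence in $\Gamma_c(E)$ therefore means convergence in each seminorm $\|\cdot\|_{C,r}$. Let $u_j$ be the $j$th unit vector of $\R^d$. Taylor's formula in $t_j$, applied to the $m$-derivatives of $c^\wedge$, gives
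\[
 \big\|h^{-1}\big(c(t+hu_j)-c(t)\big)-\partial_{t_j}c^\wedge(t,\cdot)\big\|_{C,r}=O(|h|)\qquad(h\to0).
\]
So $\partial_{t_j}c(t)=\partial_{t_j}c^\wedge(t,\cdot)$. This family again satisfies the hypothesis, and the claim follows by induction.
\end{proof}

\begin{setup}[Origin of the charts]\label{app:chart}
The charts in \ref{setup:chart} are the usual ones for the sections of a submersion, cf.\ \cite[Proposition 10.10]{Mic80}. We recall why they give the smooth structure used in \cite{AS19a}.

Let $\exp$ be the exponential map of a linear connection on $TG$. Let $D\subseteq TG$ be an open neighbourhood of the zero section on which $(\pi_{TG},\exp)$ is a diffeomorphism onto an open subset of $G\times G$. The manifold structure of $\CfS(M,G)$ near $\sigma_0$ is defined by the parametrisation $s\mapsto\exp\circ s$, where $s\in\Gamma_c(\sigma_0^*TG)$ takes values in $D$ \cite[Theorem 10.4]{Mic80}.

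Choose the connection as a direct sum of connections on $\ker T\beta$ and on a complement. Then a geodesic which starts tangent to a $\beta$-fibre stays in that fibre. For dimension reasons, $(\pi_{TG},\exp)$ maps $D\cap\ker T\beta$ onto an open subset of the closed submanifold $\{(g,h)\mid\beta(g)=\beta(h)\}$. After shrinking $D$, no other vector of $D$ is mapped into this submanifold. Thus $\exp$ identifies $\Omega=\sigma_0^*(D\cap\ker T\beta)$ with an open subset of $G$, and $\exp\circ s$ is a section of $\beta$ exactly when $s\in\Gamma_c(V)$. Finally, the bisections are open among the sections of $\beta$, because $\Diff(M)$ is open in $\CfS(M,M)$ and $\sigma\mapsto\alpha\circ\sigma$ is continuous (see \cite{Mic80,HS17}).
\end{setup}

\end{document}
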